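# Preprojective algebras of self-dual bimodules and Kaplan's conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan proved that Frobenius degenerations of decorated preprojective algebras are flat in Dynkin type. He conjectured flatness, and a formula for the Hilbert series, for all decorated quivers. We prove both conjectures as consequences of a theorem on self-dual bimodules over noetherian rings. We also determine the global dimension outside Dynkin type and, for algebras finite over a commutative base, decide when the preprojective algebra is noetherian. Finally, for symmetric vertex algebras, we show that Kaplan's moment map theorem holds exactly when the bimodules are projective on both sides.

## 1. Introduction

### Previous results

Kaplan [Ka] studies quivers with a symmetric Frobenius algebra $A_i$ at each vertex. Each arrow $i\to j$ carries either the bimodule $A_i\otimes_kA_j$ or the bimodule $A_i=A_j$. This is his condition (F). He proves two theorems about the associated preprojective algebra:

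- its locally free representations form the zero fibre of a moment map;
- in Dynkin type it is Frobenius, and flat Frobenius degenerations of the decoration induce flat Frobenius degenerations of the algebra.

In [Ka, §4.3] he conjectures flatness for every quiver and a formula for the Hilbert series. In [Ka, Remark 1.1] he asks how far (F) can be relaxed in the moment map theorem.

To my knowledge these problems have remained open. The strongest related results concern special base rings.

- **Semisimple bases.** For quivers, the Hilbert series and Koszul properties are in [BBK, MOV, EE]. For species they are due to Söderberg [Sö] in Dynkin type and Hubery [H] in general; see also [CN]. Noetherianity for tame hereditary algebras is in [BGL].
- **Truncated polynomial rings.** Fujita and Murakami [FM] compute graded dimensions for the algebras of Geiss, Leclerc and Schröer [GLS].
- **Commutative Frobenius extensions of rank four.** De Thanhoffer de Völcsey and Presotto [TP1] prove flatness, noetherianity, finiteness over the centre, and an upper bound for the global dimension.
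- **Smooth commutative bases.** Local freeness and noetherianity are known for sheaf bimodules of rank $(2,2)$ [VdB] and $(4,1)$ [TP2].

Külshammer [Kü] defined preprojective algebras for general dualisable bimodules. Coulembier and Etingof [CE] found the dichotomy between dimension $2\cos(\pi/h)$ and dimension at least $2$ for analogous complexes in finite tensor categories. There every object has duals. Here the projectivity of the graded pieces is a main point to be proved.

### Setting

Let $A\ne0$ be a left and right noetherian ring, and write $\otimes=\otimes_A$. A **self-dual bimodule** is an $A$-bimodule $M$ with a bimodule map $\langle\ ,\ \rangle:M\otimes M\to A$ and an element $r=\sum_su_s\otimes v_s\in M\otimes M$ such that
$$\sum_s u_s\langle v_s,m\rangle=m=\sum_s\langle m,u_s\rangle v_s\qquad(m\in M).\tag{1}$$
Its **preprojective algebra** is $\Pi=T_A(M)/(r)=\bigoplus_{n\ge0}\Pi_n$. For $n\ge0$ there is a complex
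$$K_n:\quad 0\to\Pi_{n-1}\xrightarrow{\ \delta\ }\Pi_n\otimes M\xrightarrow{\rm mult}\Pi_{n+1}\to0,\qquad \delta(x)=\sum_s xu_s\otimes v_s .$$

Let $e_1,\dots,e_d$ be idempotents that generate $A$ as a two-sided ideal, with no proper subset doing so. A **rank matrix** is a nonnegative integer matrix $\mathbf a=(a_{ij})$ such that
$$Me_j\cong\bigoplus_i(Ae_i)^{a_{ij}}\quad\text{as left modules.}\tag{2}$$
One always exists if $A$ is artinian, or more generally semiperfect: take one primitive idempotent for each simple module.

The **blocks** of $\mathbf a$ are its principal submatrices on the strongly connected components of its graph. We call $\mathbf a$ **irreducible** if it has one block, and write $\rho$ for its spectral radius.

A **free decoration** of a finite connected quiver, with loops and multiple arrows allowed, consists of:

- a nonzero noetherian ring $A_i$ at each vertex;
- for each arrow $\alpha:i\to j$, a nonzero $(A_i,A_j)$-bimodule $M^\alpha$, free of finite rank on each side, with a chosen bimodule isomorphism between its left and right duals.

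Call the common dual $M^{\alpha^*}$. Let $r'_\alpha\in M^\alpha\otimes M^{\alpha^*}$ and $r''_\alpha\in M^{\alpha^*}\otimes M^\alpha$ be the dual basis elements, and put
$$A=\prod_iA_i,\qquad M=\bigoplus_\alpha (M^\alpha\oplus M^{\alpha^*}),\qquad r=\sum_\alpha(r'_\alpha-r''_\alpha).$$
Then (1) holds for the evaluation pairings, with a minus sign on $M^\alpha\otimes M^{\alpha^*}$. The idempotents $e_i=1_{A_i}$ give an irreducible rank matrix, where $a_{ij}$ is the left rank of $e_iMe_j$.

Kaplan's algebras are of this form. For $M^\alpha=A_i=A_j$ the evaluations are multiplication. For $M^\alpha=A_i\otimes_kA_j$ take $M^{\alpha^*}=A_j\otimes_kA_i$, with evaluation
$$(b\otimes a,\ a'\otimes b')\mapsto\lambda_i(aa')\,bb'$$
and its analogue with $i,j$ exchanged. Here $\lambda_i$ is the Frobenius form. If $(x_l),(y_l)$ are dual bases of $A_i$, then $r'_\alpha=\sum_l x_l\otimes1\otimes y_l$, so $r$ is Kaplan's relation.

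### New results

**Theorem A.** *Let $M$ be a self-dual bimodule with rank matrix $\mathbf a$.*

1. *The following are equivalent:*
   - *(a) every block of $\mathbf a$ has spectral radius at least $2$;*
   - *(b) every $\Pi_n$ is projective as a left and as a right $A$-module, and every $K_n$ is exact.*

   *In this case $\operatorname{gl.dim}\Pi=\operatorname{gl.dim}A+2$ on both sides.*

2. *Suppose $\mathbf a$ is irreducible and $\rho<2$. Then $\rho=2\cos(\pi/h)$ for an integer $h\geq2$. Every $\Pi_n$ is projective on both sides, $K_n$ is exact for $n\le h-2$, and $\Pi_{h-1}=0$. The bimodule $\omega=\Pi_{h-2}$ is invertible, and multiplication gives isomorphisms*
$$\Pi_n\cong\operatorname{Hom}_{-A}(\Pi_{h-2-n},\omega).$$

Here $\operatorname{Hom}_{-A}$ denotes right module maps and $\operatorname{Hom}_{A-}$ denotes left module maps. Whenever we work over a commutative ring, it acts centrally on all bimodules.

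**Theorem B.** *Consider a free decoration by algebras $A_i$ that are finitely generated projective over a commutative noetherian ring $R$.*

1. *Every $e_i\Pi_ne_j$ is a finitely generated projective $R$-module.*
2. *Let $R=k$ be a field, $D=\operatorname{diag}(\dim A_i)$, and $H(t)_{ij}=\sum_n\dim(e_i\Pi_ne_j)t^n$. Then*
$$H(t)=\begin{cases}D(1-\mathbf at+t^2)^{-1},&\rho\ge2,\\[2pt] (1+t^hP)\,D(1-\mathbf at+t^2)^{-1},&\rho=2\cos(\pi/h),\end{cases}$$
*where $P$ is the matrix of an involution $\sigma$ of the vertices that depends only on $\mathbf a$.*
3. *If $R$ is local, $\rho<2$, and each $A_i$ is Frobenius over $R$, then $\Pi$ is Frobenius over $R$. It has a Nakayama automorphism sending $e_i$ to $e_{\sigma i}$.*

The construction of $\Pi$ commutes with base change, so part 1 with $R=k[[z]]$ proves **Kaplan's flatness conjecture**. Over a field $D\mathbf a$ is symmetric, and $\rho<2$ says that $D(2-\mathbf a)$ is positive definite. This is his Dynkin condition. Thus parts 2 and 3 prove **his Hilbert series conjecture**. Condition (F) is not needed, and in parts 1 and 2 the $A_i$ need not be Frobenius.

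**Theorem C.** *Let $A$ be module-finite over a commutative noetherian ring $R$, and let $M$ be self-dual with irreducible rank matrix. Then $\Pi$ is right noetherian if and only if $\rho\le2$. The same holds on the left.*

For the last theorem, let $A$ be a finite-dimensional symmetric $k$-algebra and $E$ any finite-dimensional bimodule. For a decorated quiver, $E=\bigoplus M^\alpha$. The dual $E^*=\operatorname{Hom}_k(E,k)$ is isomorphic to the bimodule dual used by Kaplan, because $A\otimes_kA^{\rm op}$ is symmetric.

Put $T=T_A(E\oplus E^*)$. For a finitely generated projective right $A$-module $V$, let $\operatorname{Rep}(T,V)$ be the space of $T$-module structures extending the $A$-structure. It is the cotangent bundle of $\operatorname{Rep}(T_AE,V)$, as shown in §7. Let $\mu_V$ be the moment map for $\operatorname{Aut}_A(V)$.

**Theorem D.** *The following are equivalent:*

- *(i) $E$ is projective as a left and as a right $A$-module;*
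- *(ii) there is an ideal $J\subset T$ such that $\operatorname{Rep}(T/J,V)$ and $\mu_V^{-1}(0)$ have the same $k$-points for every free $V$ of finite rank.*

*If these hold, let $r=r'-r''$ be the difference of the two dual basis elements. Then $\operatorname{Rep}(T/(r),V)=\mu_V^{-1}(0)$ as schemes, for every finitely generated projective $V$.*

This answers Kaplan's question for symmetric vertex algebras.

The main tool is Lemma 3 below. It was suggested by the principle that reflection functors preserve semistability (see for example [SY]), but its proof is elementary.

## 2. Preliminaries

By (1) and the dual basis lemma, $M$ is finitely generated projective on both sides. The pairing identifies $M$, as a bimodule, with each of its one-sided duals. For a right module $X$ we get
$$X\otimes M\cong\operatorname{Hom}_{-A}(M,X),\qquad x\otimes m\mapsto x\langle m,-\rangle.\tag{3}$$
For $X=M$ and $a\in A$, both $ar$ and $ra$ correspond to left multiplication by $a$. Hence $ar=ra$.

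Dualising (2) gives $e_jM\cong\bigoplus_i(e_iA)^{a_{ij}}$ as right modules. So reversing all products gives a self-dual bimodule over $A^{\rm op}$, with the same rank matrix and with algebra $\Pi^{\rm op}$. We call this *symmetry*.

For any graded right $\Pi$-module $Y$, the formula for $\delta$ defines a complex of right $A$-modules
$$Y_{n-1}\xrightarrow{\delta}Y_n\otimes M\xrightarrow{\rm mult}Y_{n+1}.\tag{4}$$
Its terms are exact functors of $Y$. Write $H_n(Y)$ for its middle homology. By (1), the isomorphism (3) sends $\delta(y)$ to the map $m\mapsto ym$. Thus, for an $A$-submodule $V\subset Y_n$,
$$\delta(y)\in V\otimes M\iff yM\subset V.\tag{5}$$

Since $r$ commutes with $A$, the ideal $(r)$ satisfies $(r)_{n+1}=(r)_nM+M^{\otimes(n-1)}r$ for $n\ge1$. Hence $K_n$ is exact except possibly at $\Pi_{n-1}$. By right exactness of the tensor product,
$$H_n(X\otimes\Pi)=0\quad\text{for every right $A$-module }X.\tag{6}$$

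Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{n+1}=xU_n-U_{n-1}$. They satisfy
$$U_n(2\cos\theta)=\frac{\sin(n+1)\theta}{\sin\theta},\qquad U_n^2-U_{n+1}U_{n-1}=1.$$

## 3. Test modules and expansion

A **test module** is a $(\Delta,A)$-bimodule $X$, for some division ring $\Delta$, with $\dim_\Delta X<\infty$. The first lemma is a standard application of Goldie's theorem.

**Lemma 1.** *If $C\ne0$ is an $A$-bimodule finitely generated on each side, then $\operatorname{Hom}_{-A}(C,X)\neq0$ for some test module $X$. In particular, nonzero test modules exist.*

*Proof.* Passing to a quotient, assume that $C$ is a simple bimodule. Its right annihilator $\mathfrak p$ is then prime. By Goldie's theorem, $B=A/\mathfrak p$ has a classical quotient ring $Q=\operatorname{Mat}_l(\Delta)$.

The torsion submodule of $C_B$ is a sub-bimodule. Suppose it is all of $C$. By the Ore condition, one regular element of $B$ kills a finite set of left generators of $C$. It then kills $C$, contradicting faithfulness.

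So $C_B$ is torsion-free and embeds in $C\otimes_BQ$. This is a direct sum of copies of the simple right $Q$-module $\Delta^l$, which is a test module. ∎

**Lemma 2.** *Let $f:F\to F'$ be a map of bimodules that are finitely generated projective on the left, where $F$ is a quotient of some $M^{\otimes n}$. If $X\otimes f$ is injective for all test modules $X$, then $f$ is a split injection of left modules.*

*Proof.* Write $F^\vee=\operatorname{Hom}_{A-}(F,A)$. This bimodule is finitely generated projective on the right. It embeds in $(M^{\otimes n})^\vee\cong M^{\otimes n}$, so it is also finitely generated on the left.

Let $C=\operatorname{coker}f^\vee$. Since $X\otimes F=\operatorname{Hom}_{-A}(F^\vee,X)$, and likewise for $F'$, we have $\operatorname{Hom}_{-A}(C,X)=\ker(X\otimes f)=0$. Lemma 1 gives $C=0$. So $f^\vee$ is a split surjection, and we dualise back. ∎

For a test module $X$, let $\underline\dim X$ be the row vector $(\dim_\Delta Xe_i)_i$. By (2), $X\otimes M$ is a test module with
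$$\underline\dim(X\otimes M)=(\underline\dim X)\,\mathbf a.$$
Fix a real number $\kappa$ and a strictly positive column vector $w$ with $\mathbf aw\ge\kappa w$ entrywise. Put $\ell(X)=(\underline\dim X)\,w$. This function is additive on exact sequences. It is positive on nonzero test modules, because the $e_i$ generate $A$ as an ideal. Moreover
$$\ell(X\otimes M)\ge\kappa\,\ell(X),$$
with equality if $\mathbf aw=\kappa w$.

Let $Y$ be a graded $(\Delta,\Pi)$-bimodule whose components are test modules. Call $Y_n$ **$c$-expanding** if
$$\ell(VM)\ge c\,\ell(V)\quad\text{for every $(\Delta,A)$-sub-bimodule }V\subset Y_n .$$

**Lemma 3 (expansion).** *Suppose that $Y_{n-1}$ is $c$-expanding with $c>0$, and that $H_n(Y)=0$. Then $\delta$ is injective on $Y_{n-1}$, and $Y_n$ is $(\kappa-1/c)$-expanding.*

*Proof.* Given $V\subset Y_n$, put $W=\delta^{-1}(V\otimes M)$. By (5), $WM\subset V$. Therefore
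$$c\,\ell(W)\le\ell(WM)\le\ell(V).$$
Taking $V=0$ shows that $\delta$ is injective. Since $H_n(Y)=0$, the kernel of the surjection $V\otimes M\to VM$ is $\delta(W)$. Hence
$$\ell(VM)=\ell(V\otimes M)-\ell(W)\ge(\kappa-1/c)\,\ell(V).\qquad∎$$

If $Y=X\otimes\Pi$ for a test module $X$, then $Y_0$ is $\kappa$-expanding, because $VM=V\otimes M$ for $V\subset X$. By (6), Lemma 3 can then be iterated for as long as the expansion constant stays positive.

## 4. Proof of Theorem A

We use the following principle twice.

$(*)$ *If $X\otimes K_n$ is exact for all test modules $X$ and all $n\le n_0$, then $K_n$ is split exact on the left for $n\le n_0$, and $\Pi_0,\dots,\Pi_{n_0+1}$ are finitely generated projective left modules.*

Indeed, $\Pi_0=A$ and $\Pi_1=M$ are finitely generated projective. If $\Pi_{n-1}$ and $\Pi_n$ are, then so is $\Pi_n\otimes M$. Lemma 2 shows that $\delta$ is a split injection, so its cokernel $\Pi_{n+1}$ is projective.

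### Part 1

**(a)⇒(b).** Choose a positive Perron–Frobenius eigenvector for each block, and concatenate them into a vector $w$. Then $\mathbf aw\ge2w$. Apply Lemma 3 repeatedly to $Y=X\otimes\Pi$, with $\kappa=2$ and $c=1$. Every $Y_n$ is $1$-expanding and every $X\otimes K_n$ is exact. Now $(*)$ and symmetry give (b).

**(b)⇒(a).** The $K_n$ split on the left, so every test module satisfies
$$\underline\dim(X\otimes\Pi_n)=(\underline\dim X)\,U_n(\mathbf a).\tag{7}$$
Fix $i$. The $e_j$ with $j\ne i$ generate a proper ideal. Take a nonzero test module $X$ for the quotient ring. Then $\underline\dim X$ is a positive multiple of the $i$th unit vector, so (7) shows that the $i$th row of $U_n(\mathbf a)$ is nonnegative.

After reordering the indices, $\mathbf a$ is block triangular. Hence $U_n(\mathbf b)$ is nonnegative for each block $\mathbf b$. Applying it to a Perron–Frobenius vector gives $U_n(\rho_{\mathbf b})\ge0$ for all $n$, where $\rho_{\mathbf b}$ is the spectral radius of $\mathbf b$. This is impossible if $\rho_{\mathbf b}=2\cos\theta$ with $0<\theta\le\pi/2$.

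**Global dimension.** Assume (b), and consider the complex of $\Pi$-bimodules
$$0\to\Pi\otimes\Pi\to\Pi\otimes M\otimes\Pi\to\Pi\otimes\Pi\xrightarrow{\rm mult}\Pi\to0.\tag{8}$$
Its first two maps are
$$1\otimes1\mapsto\sum_s(u_s\otimes v_s\otimes1+1\otimes u_s\otimes v_s),\qquad 1\otimes m\otimes1\mapsto m\otimes1-1\otimes m.$$
Filter each term by requiring its last factor to lie in $\Pi_{\ge j}$. The $j$th quotient is the exact complex
$$0\to\Pi\to\Pi\otimes M\to\Pi\to A\to0$$
tensored with the flat module $\Pi_j$. The filtration is finite in each degree, so (8) is exact. Its terms are projective left $\Pi$-modules, so it splits on the left.

Thus every right $\Pi$-module $Y$ has an exact sequence
$$0\to Y\otimes\Pi\to Y\otimes M\otimes\Pi\to Y\otimes\Pi\to Y\to0.\tag{9}$$
Flatness gives $\operatorname{pd}_\Pi(W\otimes\Pi)\le\operatorname{pd}_AW$ for every right $A$-module $W$. Hence $\operatorname{pd}_\Pi Y\le\operatorname{gl.dim}A+2$.

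Conversely, regard right $A$-modules $Y$ and $Z$ as graded $\Pi$-modules concentrated in degrees $0$ and $2$ respectively. The first three terms of (9) are induced from degrees $2,1,0$. By adjunction, only the first can have nonzero graded Ext groups into $Z$. Dimension shifting gives
$$\operatorname{Ext}^{i+2}_{\operatorname{Gr}\Pi}(Y,Z)\cong\operatorname{Ext}^i_A(Y,Z).$$
Graded and ungraded projective dimensions of a graded module agree, so this proves the reverse inequality. Symmetry handles left modules.

### Part 2

Choose $w>0$ with $\mathbf aw=\rho w$, and take $\kappa=\rho=2\cos\theta$ with $0<\theta\le\pi/2$. Put $c_n=U_n(\rho)$, and let $h\geq2$ be least with $c_{h-1}\le0$.

Let $Y=X\otimes\Pi$ for a test module $X$. We have $\rho-c_{n-1}/c_n=c_{n+1}/c_n$. By induction, Lemma 3 shows for $0\le n\le h-2$ that $Y_n$ is $(c_{n+1}/c_n)$-expanding and $X\otimes K_n$ is exact. Consequently
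$$\ell(X\otimes\Pi_n)=c_n\,\ell(X)\qquad(0\le n\le h-1).$$
Taking $X\neq0$ gives $c_{h-1}\ge0$. Hence $c_{h-1}=0$ and $\theta=\pi/h$. It also follows that $X\otimes\Pi_{h-1}=0$ for every test module $X$.

By $(*)$ and symmetry, $K_n$ is exact for $n\le h-2$, and $\Pi_0,\dots,\Pi_{h-1}$ are projective on both sides. Lemma 2, applied to $\Pi_{h-1}\to0$, gives $\Pi_{h-1}=0$. All higher components then vanish too.

**Duality.** Define
$$\beta_n:\Pi_n\to\operatorname{Hom}_{-A}(\Pi_{h-2-n},\omega),\qquad\beta_n(x)(y)=xy.$$
This is bijective for $n=h-1$ and $n=h-2$. Suppose that $\beta_{n+1}$ and $\beta_n$ are bijective, where $1\le n\le h-2$, and put $p=h-2-n$. By symmetry there is an exact sequence
$$\Pi_{p-1}\to M\otimes\Pi_p\to\Pi_{p+1}\to0,$$
whose first map is $y\mapsto\sum u_s\otimes v_sy$. Apply $\operatorname{Hom}_{-A}(-,\omega)$.

Adjunction, $\beta_n$ and (3) identify $\operatorname{Hom}_{-A}(M\otimes\Pi_p,\omega)$ with $\Pi_n\otimes M$. The element $x\otimes m$ corresponds to $m'\otimes y\mapsto x\langle m,m'\rangle y$. By (1), its pullback to $\Pi_{p-1}$ is $y\mapsto xmy$. Using $\beta_{n+1}$, we obtain an exact sequence
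$$0\to\operatorname{Hom}_{-A}(\Pi_{p+1},\omega)\xrightarrow{\iota}\Pi_n\otimes M\xrightarrow{\rm mult}\Pi_{n+1}.$$
Again by (1), $\iota\beta_{n-1}=\delta$. Since $K_n$ is exact, $\beta_{n-1}$ is bijective. So all the $\beta_n$ are bijective.

**Invertibility.** The map $\beta_0$ gives $A\cong\operatorname{End}_{-A}(\omega)$. By symmetry, the left module endomorphisms of $\omega$ are exactly the right multiplications by $A$, acting faithfully. Now $\omega$ is a left direct summand of some $A^l$. Applying $\operatorname{Hom}_{A-}(-,\omega)$ shows that $A$ is a right direct summand of $\omega^l$. So $\omega_A$ is a progenerator with endomorphism ring $A$, and it is invertible by Morita's theorem. ∎

## 5. Proof of Theorem B

Theorem A makes each $\Pi_n$ finitely generated projective over $A$, and hence over $R$. This proves part 1.

Let $n$ be arbitrary if $\rho\ge2$, and let $n\le h-2$ otherwise. Then $K_n$ gives split exact sequences of left $A_i$-modules
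$$0\to e_i\Pi_{n-1}e_j\to\bigoplus_l(e_i\Pi_ne_l)^{a_{lj}}\to e_i\Pi_{n+1}e_j\to0.$$
By induction, $e_i\Pi_ne_j$ is stably free of left rank $U_n(\mathbf a)_{ij}$. This holds for all $n$ if $\rho\ge2$, and for $n\le h-1$ otherwise. By symmetry it is stably free of right rank $U_n(\mathbf a)_{ji}$.

If $\rho\ge2$, part 2 follows from $\sum_nU_n(\mathbf a)t^n=(1-\mathbf at+t^2)^{-1}$.

Suppose $\rho<2$. Then $U_{h-1}(\mathbf a)=0$. The matrix $P=U_{h-2}(\mathbf a)$ has nonnegative integer entries, and
$$P^2=1+U_{h-1}(\mathbf a)U_{h-3}(\mathbf a)=1.$$
So $P$ is the permutation matrix of an involution $\sigma$. The recurrence gives
$$\Big(\sum_{n=0}^{h-2}U_n(\mathbf a)t^n\Big)(1-\mathbf at+t^2)=1+Pt^h.$$
Over a field, freeness gives $\dim M^\alpha=\dim M^{\alpha^*}$, so $D\mathbf a=\mathbf a^{\mathsf T}D$. As $P$ is a polynomial in $\mathbf a$, we get $DP=P^{\mathsf T}D=PD$. This proves part 2.

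For part 3, the rings $A_j$ are semilocal, so their finitely generated stably free modules are free. Thus $\omega e_j=e_{\sigma j}\omega$ is a free right $A_j$-module of rank one. It follows that $\omega\cong A\cong\operatorname{Hom}_R(A,R)$ as right $A$-modules. Theorem A now gives
$$\Pi\cong\operatorname{Hom}_{-A}(\Pi,\omega)\cong\operatorname{Hom}_R(\Pi,R).$$
This isomorphism has the form $x\mapsto\Lambda(x\,\cdot)$ for a linear form $\Lambda$ supported on $\omega$. So $\Lambda$ is a Frobenius form. It satisfies $\Lambda(xe_j)=\Lambda(e_{\sigma j}x)$, which is the assertion about the Nakayama automorphism. ∎

**Example: "free" cannot be replaced by "projective" in Theorem B.** Put
$$R=k[[z]],\qquad B=\begin{pmatrix}R&R\\ zR&R\end{pmatrix},\qquad C=B\ltimes\operatorname{Hom}_R(B,R),\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
The trivial extension $C$ is a symmetric $R$-algebra of rank $8$. Decorate one arrow by the $(R,C)$-bimodule $eC$, which has $R$-rank $4$. It is projective on both sides, and both of its duals are $Ce$. The component $1_C\Pi_21_C$ is the cokernel of the action map $C\to\operatorname{End}_R(eC)$.

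The generic fibre of $C$ is $\operatorname{Mat}_2\big(k((z))[\varepsilon]/\varepsilon^2\big)$. There the action is faithful and the cokernel has dimension $8$.

The special fibre of $C$ is self-injective with two simple modules. A finite-dimensional faithful module over a self-injective algebra is a generator, so an indecomposable projective is not faithful here. The cokernel therefore has dimension at least $9$, and $\Pi$ is not flat over $R$.

The blocks of the rank matrix in this example have spectral radii $\sqrt2$ and $0$. So irreducibility cannot be dropped from Theorem A(2) either.

## 6. Proof of Theorem C

By symmetry it suffices to consider right ideals. If $\rho<2$, then $\Pi$ is module-finite over $R$, hence noetherian.

Suppose $\rho>2$. Choose a maximal ideal $\mathfrak m\subset R$ with $X=A/\mathfrak mA\ne0$, and define $\ell$ by a Perron–Frobenius vector. By (7), $\ell(\Pi_n/\mathfrak m\Pi_n)=U_n(\rho)\ell(X)$ grows exponentially. Stephenson and Zhang [SZ] proved that a locally finite $\mathbb N$-graded right noetherian algebra over a field has subexponential growth. So $\Pi/\mathfrak m\Pi$ is not right noetherian, and neither is $\Pi$.

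Now let $\rho=2$. Choose a positive *integer* vector $w$ with $\mathbf aw=2w$. By the usual leading term argument, it suffices to show that graded right ideals are finitely generated. We change the base ring $R$ freely below. This preserves (1), (2) and the fact that the $e_i$ generate $A$ as an ideal. Minimality of the set of $e_i$ is not used.

### Step 1: $R$ is a field

Here $A$ itself is a test module. By Lemma 3, $\Pi_n$ is $\frac{n+2}{n+1}$-expanding, $\delta$ is injective on $\Pi$, and $\ell(\Pi_n)=(n+1)\ell(A)$.

Let $N$ be a finitely generated graded right ideal, and put $g(n)=\ell(N_n)$. By expansion, $g(n)/(n+1)$ is nondecreasing. It is bounded by $\ell(A)$. For large $n$ we have $N_{n+1}=N_nM$, and so
$$g(n+1)-2g(n)+g(n-1)=-\ell(H_n(N))\le0.$$
The integers $g(n+1)-g(n)$ are nonnegative and eventually nonincreasing, so they stabilise. Thus, for large $n$,
$$H_n(N)=0,\qquad g(n)=p_N(n+1)-q_N,$$
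with integers $0\le p_N\le\ell(A)$ and $q_N$. Monotonicity of $g(n)/(n+1)$ gives $q_N\ge0$.

The homology sequence of (4) for $0\to N\to\Pi\to\Pi/N\to0$ identifies $H_n(N)$ with the kernel of $\delta$ on $(\Pi/N)_{n-1}$. Hence
$$\delta\text{ is injective on }(\Pi/N)_n\text{ for all large }n.\tag{10}$$

Let $I$ be any graded right ideal. Among finitely generated graded $N\subset I$, choose one with $p_N$ maximal and then $q_N$ minimal. For every finitely generated graded $N'$ with $N\subset N'\subset I$, the quotient $N'/N$ vanishes in large degrees. So every homogeneous element of $I/N$ is killed by a power of $M$.

By (5) and (10), such an element is zero once its degree is large. Thus $I/N$ is finite-dimensional, and $I$ is finitely generated.

### Step 2: generic flatness

*Claim. Let $R$ be a domain, $N$ a finitely generated graded right ideal, and $Y=\Pi/N$. There is $0\ne f\in R$ such that every $(Y_n)_f$ is projective over $R_f$.*

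Let $K$ be the fraction field of $R$. For a field $L$ over $R$, write $Y_L=Y\otimes_RL$. Using (10), choose $n_0$ such that $N$ is generated in degrees at most $n_0$, and $\delta$ is injective on $(Y_{\bar K})_n$ for $n\ge n_0$. For $n>n_0$ the sequence
$$Y_{n-1}\to Y_n\otimes M\to Y_{n+1}\to0\tag{11}$$
is exact, because $N_{n+1}=N_nM$. It remains exact after any base change.

Let $V$ be a submodule of $(Y_{\bar K})_{n_0}$, and put $g(j)=\ell(V\Pi_j)$. Injectivity of $\delta$ gives $g(j+1)+g(j-1)\le2g(j)$ for $j\ge1$. An infinite nonnegative concave sequence is nondecreasing, so $g(1)\ge g(0)$. Thus $(Y_{\bar K})_{n_0}$ is $1$-expanding.

We now spread this property out. After inverting an element of $R$, assume that $Y_0,\dots,Y_{n_0+1}$ are free. Let $b$ be the rank of $Y_{n_0}$. Over any field $L$, every submodule $V\subset(Y_L)_{n_0}$ is generated by $b$ elements. The numbers $\dim Ve_i$ and $\dim VMe_i$ are ranks of matrices whose entries are fixed $R$-linear forms in the coordinates of these elements.

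So the condition $\ell(VM)<\ell(V)$ defines a constructible subset of $\mathbb A_R^{b^2}$. It has no $\bar K$-points, so it misses the generic fibre. By Chevalley's theorem its image lies in a proper closed subset of $\operatorname{Spec}R$. After inverting one more element, $(Y_L)_{n_0}$ is therefore $1$-expanding for every residue field $L$ of $R$.

By (11) and Lemma 3, $\delta$ is injective on $(Y_L)_n$ for all such $L$ and all $n\ge n_0$. Suppose that $n>n_0$ and that $Y_{n-1}$ and $Y_n$ are $R$-projective. Then so is $Y_n\otimes M$. A fibrewise injective map of finitely generated projective $R$-modules splits, so $Y_{n+1}$ is projective by (11). The claim follows by induction.

### Step 3: general $R$

We adapt Cohen's maximal counterexample argument. Suppose that some graded right ideal is not finitely generated. By noetherian induction on $R$, we may assume that all graded right ideals of $\Pi/f\Pi$ are finitely generated whenever $0\ne f\in R$. By Zorn's lemma, choose $I$ maximal among the graded right ideals that are not finitely generated.

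For $f\ne0$, put $I'=\{x\in\Pi:fx\in I\}$. The module $I/fI'$ embeds in $\Pi/f\Pi$, so it is finitely generated. If $I'\ne I$, then $I'$ is finitely generated, and hence so is $I$. Therefore $I'=I$.

It follows that $I/fI$ is finitely generated for every $f\ne0$. It also follows that every $f\neq0$ acts injectively on $\Pi/I\neq0$, so $R$ is a domain.

By Step 1 over the fraction field, there is a finitely generated graded $N\subset I$ such that $I/N$ is $R$-torsion. By Step 2, $(\Pi/N)_f$ is torsion-free for some $f\ne0$. So $(I/N)_f=0$.

Add finitely many generators to $N$ so that $I=N+fI$. Each $(I/N)_n$ is now a finitely generated $R$-module that is killed by a power of $f$ and equals $f$ times itself. It is therefore zero. Thus $I=N$, a contradiction. ∎

## 7. Proof of Theorem D

### The moment map for an arbitrary bimodule

Let $\lambda$ be the symmetrising form of $A$. For $\phi\in E^*$ and $e\in E$, define elements $\phi\cdot e$ and $e\cdot\phi$ of $A$ by
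$$\lambda((\phi\cdot e)a)=\phi(ea),\qquad\lambda(a(e\cdot\phi))=\phi(ae)\qquad(a\in A).$$
Because $\lambda$ is symmetric, these are bimodule maps $E^*\otimes E\to A$ and $E\otimes E^*\to A$. They identify each of $E$ and $E^*$ with both one-sided duals of the other. Extend them to matrices by matrix multiplication, and put $\tau=\lambda\circ\operatorname{tr}$.

Write $V=pA^n$, using column vectors and an idempotent matrix $p$. The Lie algebra of $\operatorname{Aut}_A(V)$ is $\mathfrak g=p\operatorname{Mat}_n(A)p$. We identify it with its dual by $\tau$. A point of $\operatorname{Rep}(T,V)$ is a pair
$$\Phi\in p\operatorname{Mat}_n(E^*)p,\qquad\Psi\in p\operatorname{Mat}_n(E)p.$$
Here $e\in E$ acts by $v\mapsto(\Phi v)\cdot e$, and $\psi\in E^*$ acts by $v\mapsto(\Psi v)\cdot\psi$. The pairing
$$\tau(\Phi\cdot\Psi)=\sum_{i,j}\Phi_{ij}(\Psi_{ji})=\tau(\Psi\cdot\Phi)$$
is perfect and invariant under conjugation. It identifies $\operatorname{Rep}(T,V)$ with the cotangent bundle of the space of matrices $\Phi$. The moment map sends $(\Phi,\Psi)$ to the functional $\xi\mapsto\tau((\xi\Phi-\Phi\xi)\cdot\Psi)$ on $\mathfrak g$. That is,
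$$\mu_V(\Phi,\Psi)=\Phi\cdot\Psi-\Psi\cdot\Phi.\tag{12}$$

For $u\in E$ and $\psi\in E^*$, define $S_{u,\psi}\in\operatorname{End}_k(E^*)$ by $S_{u,\psi}(\phi)=(\phi\cdot u)\psi$. The element $u\otimes\psi\in T_2$ acts on $V$ by
$$v\mapsto\Psi\cdot S_{u,\psi}(\Phi v),\tag{13}$$
where $S_{u,\psi}$ is applied entrywise.

### (i)⇒(ii)

The dual basis element $r'=\sum u_s\otimes\psi_s\in E\otimes E^*$ satisfies $\sum S_{u_s,\psi_s}=\mathrm{id}$. By (13), it acts as $\Psi\cdot\Phi$. Exchanging $E$ and $E^*$ shows that $r''$ acts as $\Phi\cdot\Psi$. So $r$ acts as $-\mu_V$.

These are identities of bilinear maps in $(\Phi,\Psi)$, so they prove the equality of schemes. They also show that our pairing is $\tau$ applied to the action of $r'$. Under (F), this is the pairing used in [Ka, §3].

### (ii)⇒(i)

We first show that $J\subset T_{\ge2}$. Take $V=A^2$. Let one of $\Phi,\Psi$ be zero, and let the other have an arbitrary $(2,1)$ entry and all other entries zero. These representations have $\mu_V=0$, so $J$ kills them. They are also killed by $T_{\ge2}$. By nondegeneracy of the pairings, they are jointly faithful for $T/T_{\ge2}$. Hence $J\subset T_{\ge2}$.

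Suppose that $E^*$ is not projective on the left. By the dual basis lemma, $\mathrm{id}$ is not in the span of the $S_{u,\psi}$. Choose a linear functional on $\operatorname{End}_k(E^*)$ that vanishes on this span and takes the value $1$ at $\mathrm{id}$. It is given by elements $m_1,\dots,m_n\in E$ and $\phi_1,\dots,\phi_n\in E^*$ with
$$\sum_i\phi_i(m_i)=1,\qquad\sum_i(S_{u,\psi}\phi_i)(m_i)=0\quad\text{for all }u,\psi.\tag{14}$$

Take $V=A^{n+2}$, with coordinates $0,1,\dots,n,\infty$. Set $\Phi_{i0}=\phi_i$ and $\Psi_{\infty i}=m_i$ for $1\le i\le n$, and let all other entries be zero. Then $\Phi\cdot\Psi=0$, while $\lambda((\Psi\cdot\Phi)_{\infty0})=1$. So $\mu_V\ne0$ by (12).

The shape of the matrices shows that $E\otimes E$, $E^*\otimes E$ and $E^*\otimes E^*$ act as zero. By (13), $u\otimes\psi$ sends $v$ to a vector supported in the coordinate $\infty$. Call that coordinate $x$. For every $b\in A$, (14) gives
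$$\lambda(xb)=\sum_i(S_{v_0u,\,\psi b}\,\phi_i)(m_i)=0.$$
Thus $x=0$. So this representation is killed by $T_{\ge2}$, and hence by $J$, although $\mu_V\ne0$. This contradicts (ii).

Therefore $E^*$ is projective on the left. Then $E$ is injective on the right, and hence projective on the right, because $A$ is self-injective. Exchanging $E$ and $E^*$ only changes the sign of $\mu_V$, so the same argument shows that $E$ is projective on the left. ∎
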